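\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ssec}{\subsection*}
\newenvironment{st}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\title{The colour factors of gauge theories in all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colour factors of $L$-loop diagrams with $n$ external gluons span a proper subspace of the space of products of traces. The equations of this subspace are the group-theory relations among colour-ordered amplitudes. Naculich and Edison computed them for $SU(N)$, $n=4,5,6$ and all $L$, under the unproved assumption that all colour factors are generated by attaching rungs.

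We remove the assumption and identify the relations. Let $n=4,5$ and $L\ge2$, or $n=6$ and $L\ge 3$. Then the colour factors are cut out by just two conditions: $U(1)$ decoupling, and vanishing on the Lie superalgebra $\fgl(1|1)$. For arbitrary $n$ we prove that, for large $L$, the relations depend only on the parity of $L$.

The seventeen four-point relations found by Naculich and Osathapan for $SO(N)$ and $Sp(N)$ are proved as well.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\C$. An identity that involves traces of $N\times N$ matrices and a Laurent polynomial in $N$ is meant to hold for all large $N$.

\ssec{0.1. Colour factors}
A {\it diagram} is a connected graph with $n$ numbered univalent vertices, the {\it legs}, all of whose other vertices are trivalent and cyclically oriented. We require at least one trivalent vertex. If the first Betti number is $L$, we speak of an $L$-loop diagram. It has $v=2L-2+n$ trivalent vertices and $v+L-1$ internal edges.

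Let $\fg$ be a Lie algebra or superalgebra with a nondegenerate even invariant form. Put the tensor $f(x,y,z)=([x,y],z)$ at every trivalent vertex of a diagram $D$ and contract along the internal edges. The result is an $n$-linear form on $\fg$, the {\it colour factor} of $D$. If the invariant form is multiplied by $\kappa$, the colour factor is multiplied by $\kappa^{1-L}$.

Let $c(D)$ be the colour factor for $\fsl(N)$ with the form $\tr(xy)$, and let $C_n^L$ be the span of the $c(D)$ over all $L$-loop diagrams with $n$ legs. In an $SU(N)$ gauge theory whose vertices are built from $f$, such as pure or maximally supersymmetric Yang--Mills theory, the $L$-loop amplitude takes values in $C_n^L$.

\ssec{0.2. The trace space}
For $\sigma\in\fS_n$, let $\tr_\sigma(x_1,\dots,x_n)$ be the product of the traces $\tr(x_{i_1}\cdots x_{i_m})$ over the cycles $(i_1\dots i_m)$ of $\sigma$. These functions are linearly independent for $N\ge n$. Set
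$$
R_n=\bigoplus_{\sigma\in\fS_n}\C[N]\tr_\sigma,\qquad
\deg(N^j\tr_\sigma)=j+\#\{\text{cycles of }\sigma\}.
$$
Let $E_n\subset R_n$ be the $\C[N]$-span of the elements $\tr_\sigma+(-1)^n\tr_{\sigma^{-1}}$, where $\sigma$ has no fixed points. We regard the elements of $E_n$ as forms on $\fsl(N)$. Denote the components of degree $b$ by $R_{n,b}$ and $E_{n,b}$. Then (see 1.1)
$$
C_n^L\subset E_n^L:=E_{n,L+1}\oplus E_{n,L-1}\oplus E_{n,L-3}\oplus\cdots .
$$

The space $E_n^L$ is called the (extended) {\it trace space}. The coordinates of an amplitude in it are the {\it colour-ordered amplitudes}. A linear functional on $E_n^L$ that vanishes on $C_n^L$ is a relation which these amplitudes satisfy for group-theoretic reasons alone. The problem is to find all such relations.

\ssec{0.3. Earlier results}
For $L=0,1$ the answer is known for all $n$, see \cite{KK}, \cite{BK}, \cite{DDM}. Relations for $n=4$, $L=2$ appear in \cite{BFD}.

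Naculich \cite{N} approached arbitrary $L$ by a recursion: from an $(L-1)$-loop diagram one makes an $L$-loop diagram by joining two legs with a new edge, a {\it rung}. The outcome of this recursion, which we will use, is as follows.

\begin{st}{0.3.1. Proposition {\rm(\cite{N}, \cite{EN1}, \cite{EN2})}}
The colour factors produced by attaching rungs span a subspace of $E_n^L$ of codimension
$$
\nu(n,L)=\begin{cases}
4&\text{if } n=4,\ L\ge2,\\
12&\text{if } n=5,\ L\ge2\text{ is even},\\
10&\text{if } n=5,\ L\ge3\text{ is odd},\\
76&\text{if } n=6,\ L\ge3.
\end{cases}
$$
\end{st}

Thus there are {\it at most} $\nu(n,L)$ independent relations. That these relations hold for all diagrams was deduced in those papers from the assumption that every colour factor is a combination of those produced by rungs. For $n=4$ this was known through four loops, and \cite{N} asks for a proof in all orders. The same recursion was applied to $SO(N)$ and $Sp(N)$ in \cite{NO}. In each of the cases $n=4,5,6$ the $SU(N)$ relations were seen to repeat with period two in $L$.

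Several of our tools come from the theory of Vassiliev invariants, where colour factors are called weight systems. These are the expansion over surfaces \cite{BN}, the insertion of a three-legged diagram at a vertex \cite{Vo}, and the vanishing of $\fgl(1|1)$ weights beyond one loop \cite{FKV}, \cite{Va}. Related counts, for the invariants contained in knot polynomials, are made in \cite{Li} and \cite{CDV}.

\ssec{0.4. Main results}
For $F\in E_n$ set
$$
F^\sharp(x_1,\dots,x_n)=F\Big(x_1-\frac{\tr x_1}{N},\dots,x_n-\frac{\tr x_n}{N}\Big)\in R_n[N^{-1}].
$$
For $G\in R_n$, let $\ev(G)$ be the form on $\fgl(1|1)$ obtained by putting $N=0$ and replacing traces with supertraces. Consider two conditions on $F$:

\smallskip
(D) $F^\sharp$ contains no negative powers of $N$;

(S) $\ev(F^\sharp)=0$.
\smallskip

\noindent Condition (D) is $U(1)$ decoupling. Condition (S) makes sense once (D) holds.

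\begin{st}{Theorem 1}
Let $n=4,5$ and $L\ge2$, or let $n=6$ and $L\ge3$. Then
$$
C_n^L=\{F\in E_n^L\mid F\text{ satisfies {\rm (D)} and {\rm (S)}}\},\eqno{(0.1)}
$$
and this space has codimension $\nu(n,L)$ in $E_n^L$.
\end{st}

\begin{st}{0.4.1. Corollary}
For these $n$ and $L$, every $SU(N)$ colour factor is a linear combination of those produced by attaching rungs. The relations of \cite{N}, \cite{EN1}, \cite{EN2} hold for all diagrams, and there are no others.
\end{st}

The corollary concerns colour factors. We do not claim the corresponding statement for abstract diagrams modulo the Jacobi identity.

The periodicity seen for $n\le 6$ turns out to be general.

\begin{st}{Theorem 2}
Let $n\ge2$ be arbitrary.

{\rm (i)} $C_n^L\subset C_n^{L+2}$ for every $L\ge3$.

{\rm (ii)} There are integers $k$, $L_0$ and subspaces $K_0,K_1\subset E_n/N^kE_n$ such that for all $L\ge L_0$
$$
C_n^L=\{F\in E_n^L\mid F\bmod N^k\in K_{L\bmod 2}\}.
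$$
\end{st}

So, for large $L$, the relations involve a bounded number of the most subleading orders in $N$, and they depend only on the parity of $L$. Our proof gives no explicit value of $L_0$.

\begin{st}{0.4.2. Problem}
Describe $K_0$ and $K_1$ for $n\ge7$.
\end{st}

Conditions (D) and (S) are necessary for all $n$ and all $L\geq 2$. For $n=10$ they are not sufficient, see 3.5.

\ssec{0.5. Orthogonal and symplectic groups}
Let $n=4$, and take $\fso(N)$ with the form $\tr(xy)$. Here the trace space consists of the combinations of the three single traces, with coefficients of degree $\le L$ in $N$, and of the three double traces, with coefficients of degree $\le L-1$. Its dimension is $6L+3$.

For $F$ in this space, let $F|_{\fso(m)}$ be its value at $N=m$. Let $F|_{\fsp(2m)}$ be obtained by putting $N=-2m$ and replacing $\tr$ with $-\tr$. If $F$ is the colour factor of $D$ for $\fso(N)$, then $F|_{\fsp(2m)}$ is the colour factor of $D$ for $\fsp(2m)$ with the form $-\tr(xy)$, see \cite[Ch.~13]{C}. Hence the orthogonal and symplectic problems are equivalent.

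\begin{st}{0.5.1. Proposition {\rm(\cite{NO})}}
For $L\ge5$, the $\fso(N)$ colour factors produced by attaching rungs span a subspace of codimension $17$ in the trace space.
\end{st}

Fix isomorphisms
$$
\fso(3)\cong\fsp(2),\qquad \fso(5)\cong\fsp(4),\qquad \fso(4)\cong\fso(3)\oplus\fso(3).\eqno{(0.2)}
$$
In each of them the form on the left is a constant $\kappa$ times the form on the right. By the value of $F$ on a direct sum we mean the sum of its values on the summands.

\begin{st}{Theorem 3}
For $L\ge5$, the span of all four-point $L$-loop colour factors of $\fso(N)$ has codimension $17$. It consists of the elements $F$ of the trace space such that

{\rm (a)} $F|_{\fso(2)}=0$;

{\rm (b)} $F|_{\fso(8)}$ is invariant under triality;

{\rm (c)} for each of the isomorphisms $(0.2)$, the value of $F$ on the left is $\kappa^{1-L}$ times its value on the right.
\end{st}

\ssec{0.6. Summary: description of the relations}
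Throughout the paper we use the notation $\delta_{ij}=\tr(x_ix_j)$ and
$$
H=\tr([x_1,x_2][x_3,x_4]),\qquad U=\delta_{14}\delta_{23}-\delta_{13}\delta_{24}.
$$
Put $H_1=H$, $U_1=U$, and let $H_2$, $U_2$ be obtained from these by exchanging $x_2$ and $x_3$. Let $P$ and $Q$ be the polarizations of $\tr x^4$ and $(\tr x^2)^2$. Every element of a four-point trace space can be written uniquely as
$$
F=p(N)P+q(N)Q+\sum_{i=1,2}\big(r_i(N)H_i+s_i(N)U_i\big).\eqno{(0.3)}
$$

\underline{0.6.1. $\fsl(N)$, $n=4$}. Denote the coefficient of $N^j$ by a further subscript $j$. The relations are
$$
\begin{array}{lll}
&\text{from (D)}&\text{from (S)}\\
L\text{ even}:\quad& p_0=0,\ \ q_1=3p_2\qquad& r_{i,0}=s_{i,1}\\
L\text{ odd}:& q_0=3p_1,\ \ s_{i,0}=0\qquad& q_2=3p_3+p_1 .
\end{array}
$$

\underline{0.6.2. $\fsl(N)$, $n=5$}. For even $L$, six relations come from (D) and six from (S). For odd $L$, all ten come from (D).

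\underline{0.6.3. $\fsl(N)$, $n=6$}. For even $L$, $67$ relations come from (D) and $9$ from (S). For odd $L$, these numbers are $65$ and $11$.

\underline{0.6.4. $\fso(N)$, $n=4$}. The algebras $\fso(2)$, $\fso(3)$, $\fso(4)$, $\fso(5)$, $\fso(8)$ contribute $1$, $3$, $6$, $6$, $1$ relations, respectively.

\section*{\S 1. Preliminaries}

Let $\rho$ be the $\C[N]$-linear involution of $R_n$ given by $\tr_\sigma\mapsto\tr_{\sigma^{-1}}$. Let $T_{n,b}$ be the space of those $G\in R_{n,b}$ that satisfy $\rho G=(-1)^nG$ and vanish whenever one argument is the identity matrix. The map $F\mapsto F^\sharp$ preserves degrees and gives an isomorphism
$$
\{F\in E_{n,b}\mid F\text{ satisfies (D)}\}\cong T_{n,b}.\eqno{(1.1)}
$$
Its inverse is restriction to traceless matrices.

\begin{st}{1.1. Proposition {\rm(cf.\ \cite{BN})}}
Let $D$ be an $L$-loop diagram. Then $c(D)\in E_n^L$, and $c(D)$ satisfies {\rm(D)}. Moreover, $\ev(c(D)^\sharp)$ is the colour factor of $D$ for $\fgl(1|1)$ with the form $\str(xy)$.
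\end{st}

\begin{proof}
The algebra $\fgl(N)$ is the orthogonal sum of $\fsl(N)$ and the centre. So its colour factor is $c(D)^\sharp$.

Write $f(x,y,z)=\tr(xyz)-\tr(zyx)$ at each vertex. For dual bases $e_a$, $e^a$ of $\fgl(N)$ we have
$$
\sum_a\tr(Ae_a)\tr(Be^a)=\tr(AB),\qquad \sum_a\tr(Ae_aBe^a)=\tr A\,\tr B.\eqno{(1.2)}
$$
Hence $c(D)^\sharp$ is a signed sum over the $2^v$ oriented thickenings of $D$. Each boundary circle of a thickening contributes one trace, which equals $N$ if the circle carries no leg. A thickening of genus $g$ has $L+1-2g$ boundary circles. Reversing all cyclic orders applies $\rho$ and multiplies the sign by $(-1)^v=(-1)^n$. This proves the first two claims.

The same rules (1.2), with supertraces and the usual sign rule, hold for $\fgl(1|1)$, and there $\str 1=0$. This proves the last claim.
\end{proof}

The following fact is known (\cite{FKV}, \cite{Va}); we include the short proof.

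\begin{st}{1.2. Proposition}
If $L\ge2$, then $c(D)$ satisfies {\rm(S)}.
\end{st}

\begin{proof}
Let $h=\frac12(E_{11}-E_{22})\in\fgl(1|1)$. Give weight $0$ to $h$, weight $1$ to $E_{12}$ and $E_{21}$, and weight $2$ to the identity matrix. The bracket is additive in weights. The form pairs only vectors whose weights add up to $2$.

Consider a nonzero term of the contraction. The weights add up to $2$ at every trivalent vertex and on every internal edge. Therefore the weights on the legs add up to $2v-2(v+L-1)=2-2L$. For $L\ge2$ this is impossible.
\end{proof}

\begin{st}{1.3. Proposition}
{\rm(i)} For $n=4,5,6$, the dimension of $\ev(T_{n,1})$ is at least $2$, $6$, $9$, respectively.

{\rm(ii)} $\dim\ev(T_{4,2})\ge1$ and $\dim\ev(T_{6,2})\ge11$.
\end{st}

\begin{proof}
We evaluate on the even supermatrices
$$
x_i=h+y_i,\qquad y_i=\begin{pmatrix}0&\beta_i\\ \gamma_i&0\end{pmatrix},
$$
where the $\beta_i,\gamma_i$ are generators of a Grassmann algebra. The operator $\ad h$ keeps the upper entry of $y_i$ and changes the sign of the lower one. The matrix $[y_i,y_j]$ is scalar, and $\str(y_iy_j)=\beta_i\gamma_j+\beta_j\gamma_i$.

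(i) The space $T_{n,1}$ contains the colour factors of the trees
$$
\tr\big([x_i,x_j]\cdot\ad x_{m_1}\cdots\ad x_{m_{n-4}}[x_k,x_l]\big).
$$
The scalar matrices that arise do not contribute, and the value of this tree is
$$
\pm\big((\beta_i-\beta_j)(\gamma_k-\gamma_l)+(-1)^n(\beta_k-\beta_l)(\gamma_i-\gamma_j)\big).
$$
Here $i,j,k,l$ are any four distinct indices.

For even $n$, these expressions are the polarizations of the Specht polynomials $(z_i-z_j)(z_k-z_l)$. They span a space of dimension $n(n-3)/2$. For $n=5$, they span a nonzero submodule of the exterior square of the $4$-dimensional reflection representation of $\fS_5$. This square is irreducible, of dimension $6$.

(ii) The space $T_{n,2}$ contains the one-loop factor $\tr(\ad x_1\cdots\ad x_n)$. For even $n$, its value at $x_1=\dots=x_n=h$ is $-2$.

The space $T_{6,2}$ also contains the ten products $f(x_i,x_j,x_k)f(x_l,x_m,x_p)$, and these vanish at that point. It remains to show that their images under $\ev$ are linearly independent.

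Put $\omega_{ij}=\beta_i\gamma_j-\beta_j\gamma_i$. Then $f(x_i,x_j,x_k)=\omega_{ij}+\omega_{jk}+\omega_{ki}$. The coefficients of
$$
\beta_1\beta_2\gamma_3\gamma_4,\qquad \beta_1\beta_3\gamma_2\gamma_4,\qquad \beta_1\beta_4\gamma_2\gamma_3
$$
in $\omega_{12}\omega_{34}$, $\omega_{13}\omega_{24}$, $\omega_{14}\omega_{23}$ are $(0,-1,1)$, $(-1,0,-1)$, $(1,-1,0)$, respectively. The determinant is $2$. So the products $\omega_{ij}\omega_{lm}$, one for each unordered pair of disjoint pairs, are linearly independent.

Suppose that there is a linear relation among the ten products, with coefficients $a(ijk|lmp)$. We may regard $a$ as a function that is skew in each triple and unchanged when the triples are exchanged. The coefficient of $\omega_{ij}\omega_{lm}$ gives
$$
a(ijk|lmp)+a(ijp|lmk)=0.
$$
Hence $a$ is skew in all six indices. But the exchange of the triples is an odd permutation, so $a=0$.
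\end{proof}

\begin{st}{1.4. Proposition}
For $b\le5$, the pairs $(\dim E_{n,b},\ \dim T_{n,b})$ are as follows:
$$
\begin{array}{c|ccccc}
&b=1&b=2&b=3&b=4&b=5\\ \hline
n=4&(3,2)&(6,3)&(6,5)&(6,6)&(6,6)\\
n=5&(12,6)&(22,12)&(22,22)&(22,22)&(22,22)\\
n=6&(60,24)&(125,70)&(140,110)&(140,130)&(140,139)
\end{array}
$$
\end{st}

\begin{proof}
The numbers of basis elements of $E_n$ with one, two, three traces are $3,3,0$ for $n=4$; $12,10,0$ for $n=5$; and $60,65,15$ for $n=6$. This gives $\dim E_{n,b}$.

In the Appendix we consider a complex of $\fS_n$-modules with an action of $\rho$. Its term in degree $n-m$ is induced from the $\fS_{n-m}\times\fS_m$-module $\sgn\otimes R_{m,b}$. Take the subcomplex on which $\rho=\varepsilon:=(-1)^n$. Its $H^0$ is $T_{n,b}$, and its Euler characteristic is
$$
\chi(n,b)=\sum_{m=0}^n(-1)^{n-m}\binom nm r^{\varepsilon}(m,b),
$$
where $r^\pm(m,b)$ is the dimension of the $\pm1$-eigenspace of $\rho$ on $R_{m,b}$.

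Clearly, $2r^\pm(m,b)$ is the number of permutations in $\fS_m$ with at most $b$ cycles, plus or minus the number of those among them whose square is $1$. Thus $r^+(m,b)$ is given by the table
$$
\begin{array}{c|ccccccc}
m&0&1&2&3&4&5&6\\ \hline
b=1&1&1&1&1&3&12&60\\
b=2&1&1&2&4&10&37&197\\
b=3&1&1&2&5&16&62&317\\
b=4&1&1&2&5&17&72&382\\
b=5&1&1&2&5&17&73&397
\end{array}
$$
We have $r^-(m,b)=0$ for $m\le2$. For $m=3,4,5$, the values of $r^-(m,b)$ are $1,3,12$ if $b=1$; $1,7,37$ if $b=2$; and $1,7,47$ if $b\ge3$.

Let $b\ge2$. Since $n\le6$, the higher cohomology vanishes by Proposition A3. So $\dim T_{n,b}=\chi(n,b)$, which gives the last four columns.

Let $b=1$. Then $\chi=2,7,23$ for $n=4,5,6$. By Proposition A3, the higher cohomology is a multiple of $\sgn$. The sign representation of $\fS_m$ occurs in $R_{m,1}$ once if $m$ is $0$ or odd, and does not occur otherwise. On it, $\rho$ acts by $(-1)^{m(m-1)/2}$.

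So in our subcomplex $\sgn$ occurs for $m=0,1$ if $n=4$; for $m=3$ if $n=5$; and for $m=0,1,5$ if $n=6$. It never occurs in degree $0$, and its contribution to $\chi$ is $0$, $1$, $-1$, respectively. Subtracting this contribution, we get $\dim T_{n,1}=2,6,24$.
\end{proof}

\section*{\S 2. Colour factors with at most six legs}

\ssec{2.1. Proof of Theorem 1}
Let $Z_n^L$ be the right-hand side of (0.1). By Propositions 1.1 and 1.2, we have $C_n^L\subset Z_n^L$. By Proposition 0.3.1, the space $C_n^L$ contains a subspace of codimension $\nu(n,L)$ in $E_n^L$. Hence both the theorem and Corollary 0.4.1 follow once we show that $Z_n^L$ has codimension at least $\nu(n,L)$.

By (1.1), this codimension equals
$$
\sum_b(\dim E_{n,b}-\dim T_{n,b})+\dim\ev\Big(\bigoplus_bT_{n,b}\Big),\eqno{(2.1)}
$$
where $b$ runs over $L+1,L-1,\dots$ All terms of the first sum are nonnegative, and Proposition 1.4 gives those with $b\le5$. The value $b=1$ occurs for even $L$, and $b=2$ occurs for odd $L$. So Proposition 1.3 bounds the last term from below. We take the cases in turn.

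\underline{$n=4$}. For even $L\ge2$, the number (2.1) is at least $(1+1)+2=4$. For odd $L\ge3$, it is at least $3+1=4$.

\underline{$n=5$}. For even $L\ge2$, it is at least $6+6=12$. For odd $L\ge3$, it is at least $10$.

\underline{$n=6$}. For even $L\ge4$, the degrees $b=1,3,5$ occur, and we get at least
$$
(36+30+1)+9=76.
$$
For odd $L\ge3$, the degrees $b=2,4$ occur, and we get at least
$$
(55+10)+11=76.
$$
This proves Theorem 1. It also shows that all these estimates are equalities, which gives the counts in 0.6.1--0.6.3. \qed

\ssec{2.2. Proof of Theorem 3}
Every colour factor satisfies (a), since $\fso(2)$ is commutative. It satisfies (b), since triality preserves the bracket and the form. It satisfies (c) by the scaling rule of 0.1, and because the colour factor of a connected diagram is additive over orthogonal direct sums.

By Proposition 0.5.1, it remains to show that the solutions of (a)--(c) have codimension at least $17$. Write $F$ in the form (0.3). We first record what each of the small algebras detects.

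\underline{$\fso(2)$}. Here $H_i=U_i=0$ and $Q=2P\neq0$. Condition (a) reads $p(2)+2q(2)=0$.

\underline{$\fso(8)$}. The tensors $Q$, $H_i$, $U_i$ are invariant under triality. The tensor $P$ is not, since the only quartic invariant of the Weyl group of type $F_4$ is the square of the quadratic one. Condition (b) reads $p(8)=0$.

\underline{$\fso(4)$ and $\fso(5)$}. The tensors $P$ and $Q$ are independent on the Cartan subalgebra. The $H_i$ span an irreducible $2$-dimensional $\fS_4$-module, and so do the $U_i$. These two modules are distinct, because only the first vanishes on the Cartan subalgebra. So, for $m=4,5$, we have $F|_{\fso(m)}=0$ if and only if all six coefficients in (0.3) vanish at $N=m$.

\underline{$\fso(3)$ and $\fsp(2)$}. Here $(\tr x^2)^2=2\tr x^4$, and $H_i$ is a constant multiple of $U_i$. The vanishing of $F|_{\fso(3)}$ amounts to $p(3)+2q(3)=0$ and, for each $i$, one nontrivial equation on $r_i(3)$, $s_i(3)$. The vanishing of $F|_{\fsp(2)}$ amounts to $p(-2)-2q(-2)=0$ and, for each $i$, one nontrivial equation on $r_i(-2)$, $s_i(-2)$.

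Let $Y$ be the subspace on which $F|_{\fsp(2)}=0$ and all six coefficients vanish at $N=-4$. It is defined by $9$ equations. On $Y$, condition (c) says that $F$ vanishes on $\fso(3)$, $\fso(4)$ and $\fso(5)$. So (a)--(c) become $1+1+3+6+6=17$ equations. It suffices to prove that all $26$ equations are independent.

The equations on $r_i$, $s_i$ involve only the five points $N=-4,-2,3,4,5$. Since $L-1\ge4$, the values of $r_i$ and $s_i$ at these points are arbitrary. So these equations are independent.

The equations on $p$, $q$ consist of six independent ones, which say that both polynomials vanish at $-4,4,5$, and four more. To treat the latter, write
$$
(p,q)=(N+4)(N-4)(N-5)\cdot(A-2B,\,B).
$$
Since $L\ge5$, we may take any $A$ and $B$ of degree $\le1$. Up to nonzero factors, the four remaining functionals are
$$
A(2),\qquad A(3),\qquad A(8)-2B(8),\qquad A(-2)-4B(-2).
$$
They are independent. \qed

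\section*{\S 3. Colour factors with any number of legs}

In this section the elements of $E_n[N^{-1}]$ are regarded as tensors on $\fsl(N)$, and are contracted by means of the form $\delta(x,y)=\tr(xy)$. Recall that
$$
\tr(\ad x\ad y)=2N\delta(x,y),\qquad \tr(\ad x\ad y\ad z)=Nf(x,y,z).\eqno{(3.1)}
$$

\begin{st}{3.1. Lemma}
{\rm(i)} $H+NU\in C_4^2$.

{\rm(ii)} $NC_n^L\subset C_n^{L+1}$ and $NC_n^L\subset C_n^{L+3}$.
\end{st}

\begin{proof}
(i) Put $t_i=\tr x_i$. Then
$$
(NU)^\sharp=NU-(\delta_{14}t_2t_3+\delta_{23}t_1t_4-\delta_{13}t_2t_4-\delta_{24}t_1t_3)\in T_{4,3}.
$$
By 2.1, the space $\ev(T_{4,1}\oplus T_{4,3})$ has dimension $2$, and $T_{4,1}=\langle H_1,H_2\rangle$ is mapped isomorphically onto it. By Theorem 1, there is therefore a unique $H'\in T_{4,1}$ with $H'+NU\in C_4^2$. By uniqueness, $H'$ is skew in $x_1,x_2$. Hence it is a multiple of $H$.

Now take $x_1=x_3=h$ and $x_2=x_4=y_1$, in the notation of 1.3. The values of $\ev(H)$ and $\ev((NU)^\sharp)$ are $-2\beta_1\gamma_1$ and $2\beta_1\gamma_1$. So $H'=H$.

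(ii) By (3.1), we have $Nf\in C_3^1$. Next, attach legs $2$ and $4$ of $H+NU$ to a new trivalent vertex. By (i), the result lies in $C_3^3$. It equals
\begin{multline*}
\sum_{a,b}(H+NU)(x,e_a,y,e_b)\,f(e^a,e^b,z)\\
=-\tr(\ad x\ad y\ad z)-Nf(x,y,z)=-2Nf(x,y,z).
\end{multline*}
Thus $Nf\in C_3^3$ as well. It remains to insert these two expressions for $Nf$ at a vertex of a diagram, as in \cite{Vo}.
\end{proof}

\ssec{3.2. Proof of Theorem 2(i)}
Let $L\ge3$. We claim that $C_n^L$ is spanned by the colour factors of diagrams that have two adjacent trivalent vertices whose removal leaves the diagram connected.

Cut $L$ edges of a diagram so as to get a tree. By the Jacobi identity, a tree is a combination of trees in which all trivalent vertices lie on the path between two prescribed leaves \cite{DDM}. For these leaves take the two halves of one cut edge, and glue the cuts back. We obtain diagrams that consist of a circle with $n$ legs and $L-1\ge2$ chords.

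Among the ends of chords on the circle there are two consecutive ones, $u$ and $w$, that belong to different chords. If legs lie between them, the Jacobi identity moves the leg nearest to $u$ onto the other two edges at $u$. Repeating this, we make $u$ and $w$ adjacent. After their removal, the rest of the circle is a path, and every chord still has an end on this path. The claim follows.

In such a diagram $D$, the edge $uw$ with its ends represents the tensor $\pm H$. Replace $H$ by $H+NU$. By Lemma 3.1(i),
$$
c(D)+N\big(c(D')-c(D'')\big)\in C_n^{L+2}.
$$
Here $D'$ and $D''$ are obtained by removing $u$, $w$ and joining the four loose ends in pairs. They are connected and have $L-1$ loops. By Lemma 3.1(ii), both $Nc(D')$ and $Nc(D'')$ lie in $C_n^{L+2}$. Hence so does $c(D)$. \qed

\medskip
For $L\in\Z$, let $\cA^L$ be the set of all $F\in E_n[N^{-1}]$, with any $n\ge2$, such that $N^kF\in C_n^{L+k}$ for some $k$. By Lemma 3.1(ii), the same then holds for all larger $k$. So for each $n$ these tensors form a vector space.

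Clearly $N^{\pm1}\cA^L=\cA^{L\pm1}$. Contracting one leg of an element of $\cA^L$ with one leg of an element of $\cA^{L'}$ gives an element of $\cA^{L+L'}$. We call this operation {\it joining}.

\begin{st}{3.3. Proposition}
$E_{n,b}\subset\cA^{b-1}$ for all $n\ge2$ and all $b$.
\end{st}

\begin{proof}
For $n=2,3$ this follows from (3.1).

Let $n=4,5,6$ and $F\in E_{n,b}$. For $k>n$ we have $(N^kF)^\sharp\in NR_n$. So $N^kF$ satisfies (D) and (S), and it lies in $C_n^{b+k-1}$ by Theorem 1.

In particular, $\delta\otimes\delta\in\cA^1$ and $d\otimes d\in\cA^1$, where $d(x,y,z)=\tr(xyz+zyx)$. Joining two tensors to the two factors of $\delta\otimes\delta$, we get
$$
\cA^L\otimes\cA^{L'}\subset\cA^{L+L'+1}.\eqno{(3.2)}
$$

For $m\ge2$ put
$$
t_m^\pm=\tr(x_1\cdots x_m)\pm(-1)^m\tr(x_m\cdots x_1).
$$
Thus $t_2^+=2\delta$, $t_2^-=0$, $t_3^+=f$ and $t_3^-=d$. We prove by induction on $m$ that
$$
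t_i^+\in\cA^0\quad\text{and}\quad t_i^-\otimes t_j^-\in\cA^1\qquad\text{for all } i,j\le m.\eqno{(3.3)}
$$
For $m=3$ this has been shown. Let $m\ge4$.

Denote by $x\circ y$ the traceless part of $xy+yx$. For traceless $x,y$ we have $xy=\frac12[x,y]+\frac12\,x\circ y+N^{-1}\delta(x,y)$. Therefore
\begin{multline*}
t_m^-=\tfrac12\,t_{m-1}^-([x_1,x_2],x_3,\dots,x_m)+\tfrac12\,t_{m-1}^+(x_1\circ x_2,x_3,\dots,x_m)\\
+N^{-1}\delta_{12}\,t_{m-2}^-(x_3,\dots,x_m).
\end{multline*}
Multiply this by $t_j^-$, where $j<m$. Up to scalars, the first term is $f$ joined to $t_{m-1}^-\otimes t_j^-$, and the second is $t_{m-1}^+$ joined to $d\otimes t_j^-$. Both lie in $\cA^1$, and by (3.2) so does the third. Thus $t_m^-\otimes t_j^-\in\cA^1$ for $j<m$. The same argument now applies to $j=m$.

Next, we have
$$
\tr(\ad x_1\cdots\ad x_m)=\sum_{I\sqcup J=\{1,\dots,m\}}(-1)^{|J|}\tr(x_I)\tr(x_J^{\rm op}),
$$
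where $x_I$ is the product in increasing order and $x_J^{\rm op}$ the product in decreasing order. The left-hand side lies in $C_m^1$. On the right, the terms with $I$ or $J$ empty give $Nt_m^+$. On $\fsl(N)$, the other terms add up to an element of $E_m$ made of double traces. This is a combination of products $t_i^+\otimes t_j^+$ and $t_i^-\otimes t_j^-$ with $i,j\le m-2$, so it lies in $\cA^1$. Hence $t_m^+\in\cA^0$, and (3.3) is proved.

Finally, a basis element $\tr_\sigma+(-1)^n\tr_{\sigma^{-1}}$ with $l$ traces is a combination of products of $l$ factors $t^\pm$, with an even number of factors $t^-$. By (3.2) and (3.3), it lies in $\cA^{l-1}$.
\end{proof}

\ssec{3.4. Proof of Theorem 2(ii)}
By Proposition 3.3, there is $k\ge3$ such that $N^k\tau\in C_n^{k+l-1}$ for every basis element $\tau$ of $E_n$, where $l$ is the number of traces in $\tau$. Lemma 3.1(ii) and Theorem 2(i) then give
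$$
E_n^L\cap N^kE_n\subset C_n^L\qquad\text{for all }L.
$$
So $C_n^L$ is the full preimage in $E_n^L$ of its image in the finite dimensional space $E_n/N^kE_n$. By Theorem 2(i), these images increase as $L\ge3$ runs over the integers of a given parity. Hence they stabilize. \qed

\begin{st}{3.5. Proposition}
Let $D$ be a diagram with $L\ge1$. Then the total antisymmetrization of $c(D)^\sharp$ is divisible by $N$. Consequently, $(0.1)$ fails for $n=10$ and every odd $L\ge3$.
\end{st}

\begin{proof}
Let $\theta_m$ be the antisymmetrization of $\tr(x_1\cdots x_m)$. It is zero for even $m>0$. The skew elements of $R_n$ have the basis $N^j\theta_{m_1}\wedge\dots\wedge\theta_{m_b}$, where $m_1<\dots<m_b$ are odd and add up to $n$.

As in 3.2, we may assume that $D$ is a circle with legs and chords. Replace the leg $x_i$ by the operator $\Ad(e^{x_i})$ on the circle, and apply (1.2). We see that $c(D)^\sharp$ is the multilinear part of a signed sum of products $\tr g_1\cdots\tr g_b$. In such a product each $g_a$ is a word in the $e^{\pm x_i}$, and every $x_i$ occurs once with each sign. So the linear terms $s_a$ of the $g_a$ add up to zero.

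Map the $g_a$ to the exterior algebra on $x_1,\dots,x_n$. For linear $u$ and $w$ we have there $(1+u)(1+w)=(1+u+w)(1+uw)$. Hence the image of $g_a$ is $(1+s_a)$ times an even element, and its odd part is divisible by $s_a$.

The contribution of our product to the coefficient of $N^0\theta_{m_1}\wedge\dots\wedge\theta_{m_b}$ is read off from exterior products of odd components of these $b$ images. Such products are divisible by $s_1\cdots s_b=0$. This proves the first claim.

Now let $F=\theta_3\wedge\theta_7\in E_{10,2}$. It vanishes when an argument is the identity matrix, so $F^\sharp=F$. On $\fgl(1|1)$, a product of an odd number of off-diagonal matrices has supertrace zero. So each of the two factors needs an argument $h$, and antisymmetry gives $\ev(F)=0$. Thus $F$ satisfies (D) and (S). By the first claim, $F\notin C_{10}^L$.
\end{proof}

\section*{Appendix. A Koszul complex for cyclic words}

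\ssec{A1. Notation}
Let $V$ have the basis $x_1,\dots,x_n$. By a {\it module} we mean a $\Z_{\ge0}^n$-graded space $M$ with commuting operators $\partial_1,\dots,\partial_n$ and a compatible action of $\fS_n$. The operator $\partial_i$ is required to lower the $i$th degree by one. On a tensor product, the $\partial_i$ act by the Leibniz rule.

Let $H^i(M)$ be the cohomology of the part of multidegree $(1,\dots,1)$ of the Koszul complex
$$
\Big(\Lambda^\bullet V\otimes M,\ \sum_j x_j\wedge\partial_j\Big).
$$
This part is the total complex of an $n$-dimensional cube. The vertices of the cube are the multilinear components $M_I$, $I\subset\{1,\dots,n\}$, and its edges are the maps $\partial_j$. For the trivial module $\C$, the only nonzero cohomology is $H^n(\C)=\sgn$.

Let $A$ be the tensor algebra of $V$, with the derivations $\partial_i=\partial/\partial x_i$. Let $\Cyc=A/[A,A]$ be the space of cyclic words. Identify a cyclic word with its trace, and the empty word with $N$. Then $(\Sym^b\Cyc)_I$ becomes $R_{|I|,b}$, and $\partial_i$ becomes the substitution $x_i=1$. Reversal of words commutes with the $\partial_i$ and induces $\rho$. The complex of the module $\Sym^b\Cyc$ is the one used in 1.4.

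\begin{st}{A2. Lemma}
$H^i(A\otimes M)=0$ for every module $M$ and all $i>0$.
\end{st}

\begin{proof}
Let $\mu_j$ be left multiplication by $x_j$ on the factor $A$. Then $[\partial_j,\mu_j]=1$, and $[\partial_i,\mu_j]=0$ for $i\ne j$.

All edges of the cube in direction $1$ are surjective, because $\mu_1$ is a right inverse. So the total complex is quasi-isomorphic to that of the $(n-1)$-dimensional cube of their kernels. The operators $\mu_2,\dots,\mu_n$ preserve these kernels, and we may repeat the argument. After $n$ steps only a term in degree $0$ is left.
\end{proof}

\begin{st}{A3. Proposition}
Let $b\ge1$ and $i\ge1$. Then $H^i(\Sym^b\Cyc)$ is a multiple of the sign representation of $\fS_n$. It is zero unless $n\ge i+3b$.
\end{st}

\begin{proof}
Consider the sequence (cf.\ \cite[\S3.1]{Lo})
$$
0\longrightarrow\Cyc/\C\longrightarrow A\otimes V\longrightarrow A\longrightarrow\Cyc\longrightarrow0 .
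$$
The first map sends a cyclic word to the sum of its rotations, with the last letter placed in $V$. The second map is $a\otimes x\mapsto ax-xa$.

On words of length $m\ge1$, these are the norm map and $1-t$, where $t$ generates the cyclic group acting on $V^{\otimes m}$. So the sequence is exact. Its maps commute with the $\partial_i$, provided these act on $A\otimes V$ through $A$ only.

Tensor this sequence with a module $M$. By Lemma A2,
$$
H^i(\Cyc\otimes M)\cong H^{i+2}\big((\Cyc/\C)\otimes M\big)\qquad\text{for } i\ge1.
$$
The right-hand side lies in an exact sequence between $H^{i+2}(\Cyc\otimes M)$ and $H^{i+3}(M)$. By descending induction on $i$, every irreducible constituent of $H^i(\Cyc\otimes M)$, $i\ge1$, occurs in $H^j(M)$ for some $j\ge i+3$.

Apply this $b$ times. Every constituent of $H^i(\Cyc^{\otimes b})$ then occurs in $H^j(\C)$ for some $j\ge i+3b$. Hence it is $\sgn$, and $j=n$. Finally, $\Sym^b\Cyc$ is a direct summand of $\Cyc^{\otimes b}$.
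\end{proof}

\end{document}
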